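\documentclass[12pt]{article}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\cP{\mathcal{P}}
\newcommand\one{\mathbf{1}}
\newcommand\be{\mathbf{e}}
\newcommand\tloc{\theta_{\mathrm{local}}}
\newcommand\tisl{\theta_{\mathrm{islands}}}
\newcommand\tstop{\theta_{\mathrm{stop}}}
\newcommand\tdeg{\theta_{\mathrm{deg}}}

\title{A dichotomy and sharp thresholds for bootstrap percolation in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bootstrap percolation on the Gilbert random geometric graph on the $d$-dimensional torus, with $n$ vertices in expectation and mean degree $a\log n$. Vertices start infected with probability $p$, and $\theta a\log n$ infected neighbours suffice to infect a vertex. For $d=2$, Falgas-Ravry and Sarkar showed that a large enough local outbreak becomes global if $\theta<(1+p)/2$, and that none does if $\theta>(1+p)/2$. They conjectured that, away from this value, the infection gains either $o(n)$ vertices or all but $o(n)$ of them.

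We prove this conjecture in every dimension $d\geq 2$, for all $\theta$ simultaneously. For each $C\geq 0$ we also find the sharp threshold $\theta_C$ below which an adversary can cause a global outbreak by infecting a ball of radius $C$ times the connection distance. It is given by a variational problem and lies strictly below $(1+p)/2$. The case $C=0$ is the threshold for almost percolation. Finally we determine the threshold for full percolation, and prove the two radial symmetry conjectures of Falgas-Ravry and Sarkar in explicit ranges of $(a,p)$.
\end{abstract}

\section{Introduction}
\subsection{Background}
In bootstrap percolation, introduced by Chalupa, Leath and Reich~\cite{CLR}, a vertex of a graph becomes permanently infected once enough of its neighbours are infected. On large grids, a sparse random infection spreads through rare `critical droplets'. This picture is due to Aizenman and Lebowitz~\cite{AL}, and underlies the sharp threshold of Holroyd~\cite{Hol}.

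Bradonji\'c and Saniee~\cite{BS} studied the process on random geometric graphs, with an infection threshold proportional to the mean degree. They gave one sufficient condition for nothing to happen and another for every vertex to be infected. Falgas-Ravry and Sarkar~\cite{FRS} then determined, in two dimensions, when a sufficiently large droplet keeps growing. By optimising over radially symmetric configurations, they also obtained one-sided bounds for the spontaneous appearance of such a droplet and for the survival of uninfected islands. They made three conjectures about the rest of the phase diagram, which we recall below. We know of no later progress on these conjectures. Statement numbers in~\cite{FRS} refer to the arXiv version.

The natural deterministic counterpart of the model is the Euclidean threshold growth of Gravner and Griffeath~\cite{GG}. A basic difficulty for such dynamics is to exclude growth that goes on for ever without filling space. For box neighbourhoods in $\mathbb{Z}^2$ this was done by Bohman~\cite{Boh}, and Bohman and Gravner~\cite{BG} showed that a large fully occupied set lies within bounded distance of every occupied site. The main step in this paper is a statement of the latter kind for Euclidean balls in any dimension, which tolerates small errors in the density of vertices.

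\subsection{The Bradonji\'c--Saniee model}
Throughout, $d\geq 2$, $a>1$ and $p\in(0,1)$ are fixed, and we write $q=1-p$ and $\lambda=a\log n$. Let $\cP$ be a Poisson process of intensity $1$ on the torus $(\R/n^{1/d}\mathbb{Z})^d$, and choose $r$ so that a ball of radius $r$ has volume $\lambda$. The graph $G$ on $\cP$ joins points at distance less than $r$. Each vertex belongs to the initially infected set $A_0$ with probability $p$, independently. In each round, every vertex with at least $\theta\lambda$ infected neighbours becomes infected.

We also allow an adversary, who sees $\cP$ and $A_0$, to choose an open ball $Z$ of radius $Cr$ and infect all its vertices at the start. We call $Z$ a \emph{$C$-seed}; taking $C=0$ gives the original model. The set of eventually infected vertices is denoted by $A_\infty$. An event holds \emph{w.h.p.}\ if its probability tends to $1$ as $n\to\infty$.

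\subsection{Contributions of this paper}
Call a set $X\subseteq\cP$ \emph{$K$-negligible} if it has at most $n^{1-1/K}$ elements and every component of $G[X]$ has Euclidean diameter at most $Kr$. We say \emph{negligible} if this holds for some $K$ independent of $n$.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
For every $C\geq 0$ there is a constant $K$ such that w.h.p.\ the following holds. For every $\theta\geq 0$ and every $C$-seed, one of the sets $A_\infty\setminus A_0$ and $\cP\setminus A_\infty$ is $K$-negligible.
\end{theorem}

The case $d=2$, $C=0$ proves~\cite[Conjecture 1.2]{FRS}, which concerns a fixed $\theta\neq\frac{1+p}{2}$ (and is trivial for $p\in\{0,1\}$). Our next result says which alternative occurs. The constant $\theta_C=\theta_C(a,p,d)$ is the value of a deterministic optimisation problem, given in Definition~\ref{def:thetaC}.

\begin{theorem}[Sharp threshold]\label{thm:sharp}
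Let $C\geq 0$ and $\theta$ be fixed.
\begin{enumerate}[(i)]
\item If $\theta<\theta_C$, then w.h.p.\ $\cP\setminus A_\infty$ is negligible for some $C$-seed.
\item If $\theta>\theta_C$, then w.h.p.\ $A_\infty\setminus A_0$ is negligible for every $C$-seed.
\item We have $p<\theta_0\leq\theta_C<\frac{1+p}{2}$, and $\theta_C\to\frac{1+p}{2}$ as $C\to\infty$.
\item If $\theta<\frac{1+p}{2}$ and $C$ is large enough in terms of $a,p,d,\theta$, then w.h.p.\ $\cP\setminus A_\infty$ is negligible for every $C$-seed.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{FRS} consists of (iv), and of (ii) under the stronger hypothesis $\theta>\frac{1+p}{2}$, both for $d=2$. Since $\theta_C<\frac{1+p}{2}$, Theorem~\ref{thm:sharp} also settles the problem, raised in~\cite[Section 5]{FRS}, of what a $C$-seed does when $\theta=\frac{1+p}{2}\pm o(1)$: the outbreak stays local.

In particular $\theta_0$ is the sharp threshold for almost percolation in the original model. Conjecture~1.4 of~\cite{FRS} is therefore equivalent to the deterministic statement $\theta_0=\tloc$, where $\tloc$ is the threshold for radially symmetric outbreaks (Definition~\ref{def:local}). We prove this in part of the parameter space. Put $h(u)=u\log u-u+1$.

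\begin{theorem}[Symmetric outbreaks]\label{thm:symmetric}
There are constants $t_d>0$, with $t_2=1/4$, for which the following hold.
\begin{enumerate}[(i)]
\item We have $\min(\theta_0,\,p+qt_d^d)\leq\tloc\leq\theta_0$. Moreover $\theta_0=\tloc$ whenever $ap\,h(1+qt_d^d/p)\geq 1$.
\item If $d=2$, $a$ is fixed and $p\to1$, then both $\frac{1+p}{2}-\theta_0$ and $\frac{1+p}{2}-\tloc$ are of the form
\[\exp\left(-\frac{9\pi^2+o(1)}{a(1-p)^2}\right).\]
\end{enumerate}
\end{theorem}

Thus that conjecture holds for every $p$ when $a$ is large enough, and for all $a>1$ when $p$ is small enough. Part (ii) sharpens the bound $O((1-p)^2)$ of~\cite[Appendix C]{FRS}.

Our last result concerns full percolation. It involves a second optimisation problem, with value $\tstop$ (Definition~\ref{def:stop}). Let $\tdeg$ be the root of $ah(\theta)=1$ in $(0,1)$. Above this value, vertices of degree less than $\theta\lambda$ appear~\cite[Section 2.3]{FRS}.

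\begin{theorem}[Full percolation]\label{thm:full}
Let $C=0$ and let $\theta$ be fixed.
\begin{enumerate}[(i)]
\item If $\theta<\min(\theta_0,\tstop)$, then w.h.p.\ $A_\infty=\cP$.
\item If $\theta>\min(\theta_0,\tstop)$, then w.h.p.\ $A_\infty\neq\cP$.
\item If $\tdeg\leq p^2/(2-p)^2$, then $\tstop=\tdeg$.
\end{enumerate}
\end{theorem}

In the range of (iii), this proves the symmetric islands conjecture~\cite[Conjecture 1.6]{FRS}. That range includes every $p$ when $a$ is close enough to $1$, and every $a$ when $p$ is close enough to $1$. We do not settle the two symmetry conjectures outside the stated ranges.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} collects probabilistic tools and introduces the continuum process that defines $\theta_C$. Theorems~\ref{thm:dichotomy} and~\ref{thm:sharp} are proved in Section~\ref{sec:torus}, Theorem~\ref{thm:symmetric} in Section~\ref{sec:symmetric}, and Theorem~\ref{thm:full} in Section~\ref{sec:islands}. Section~\ref{sec:conclusion} lists some remaining questions.

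\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
From now on we rescale lengths so that $r=1$. We normalise Lebesgue measure, written $|\cdot|$ or $dx$, so that the unit ball has measure $1$. Then $A_0$ and $U:=\cP\setminus A_0$ are independent Poisson processes of intensities $p\lambda$ and $q\lambda$. Cardinality is denoted by $\#$. We write $B_t(x)$ for the open ball of radius $t$ about $x$, with $B(x)=B_1(x)$ and $B_t=B_t(0)$. Balls of bounded radius in the torus are identified with balls in $\R^d$.

Fix a unit vector $\be$, and set
\[Mu(x)=\int_{B(x)}u,\qquad \ell(t)=|B_t\cap B(t\be)|.\]
The lens volume $\ell$ is continuous, non-decreasing and less than $1/2$, and $\ell(t)=t^d$ for $t\leq1/2$. Approximating a large sphere by a paraboloid gives
\begin{equation}\label{eq:lens}
\tfrac12-\ell(t)=(\kappa_d+o(1))/t\quad(t\to\infty),\qquad \kappa_d>0,\quad \kappa_2=1/(3\pi).
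\end{equation}

The \emph{cost} of a pair of non-negative measurable functions is
\[H(f,g)=\int\bigl(p\,h(f)+q\,h(g)\bigr).\]
The function $h$ is convex and non-negative, $h(1)=0$, and
\begin{equation}\label{eq:legendre}
h(u)\geq su-e^s+1\qquad(u\geq0,\ s\in\R).
\end{equation}
Taking $s=\log(1+1/|X|)$ shows that a pair of bounded cost has little mass on a small set $X$:
\begin{equation}\label{eq:ui}
\int_X(pf+qg)\leq\frac{H(f,g)+1}{\log(1+1/|X|)}.
\end{equation}
We write $u^*$ for the symmetric decreasing rearrangement of $u$; see~\cite[Chapter 3]{LL}.

\subsection{Probabilistic tools}
For a small constant $\eta>0$, the \emph{$\eta$-tiling} is a partition of the torus into congruent cubes of diameter between $\eta/2$ and $\eta$. On each tile $Q$ define the empirical densities
\[\hat f=\frac{\#(A_0\cap Q)}{p\lambda|Q|},\qquad \hat g=\frac{\#(U\cap Q)}{q\lambda|Q|}.\]
Recording densities on a fine tiling is a device from~\cite{BBSW}, and its use for this model was suggested in~\cite{FRS}. A tile is \emph{bad} if $\hat f$ or $\hat g$ lies outside $[1-\eta,1+\eta]$ on it. A set is \emph{good} if it meets no bad tile. A good convex set $X$ of diameter at most $4$ satisfies
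\begin{equation}\label{eq:good}
\#(A_0\cap X)=(|X|+O(\eta))p\lambda,\qquad \#(U\cap X)=(|X|+O(\eta))q\lambda,
\end{equation}
since the tiles meeting its boundary have total measure $O(\eta)$. By the Chernoff bound, w.h.p.\ every tile contains $O(\log n)$ vertices.

\begin{lemma}[Covering the bad tiles]\label{lem:cover}
Fix $\eta$, $C$ and $L\geq1$. There is a constant $\rho$ such that w.h.p., for every $C$-seed $Z$, there are balls $B_{\rho_i}(z_i)$ with $\rho_i\leq\rho$ such that:
\begin{enumerate}[(i)]
\item they cover $Z$ and all bad tiles;
\item the balls $B_{\rho_i+L}(z_i)$ have disjoint closures;
\item the set of vertices in $\bigcup_iB_{\rho_i+L-1}(z_i)$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
Tiles are bad independently, each with probability at most $n^{-2\beta}$ for some constant $\beta\in(0,1/2)$. So w.h.p.\ there are at most $n^{1-\beta}$ bad tiles. Put $m=\lceil1/\beta\rceil$. The probability that some ball of radius $\log n$ meets $m$ bad tiles is at most $n(\log n)^{O(1)}n^{-2\beta m}=o(1)$.

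Start with closed balls of radius $C+L+1$ about the centres of $Z$ and of the bad tiles. While two balls intersect, replace them by a closed ball containing both, whose radius is the sum of their radii. No ball is formed from more than $m$ original balls: the first such ball would have radius at most $2m(C+L+1)$ and would meet $m$ bad tiles. When the merging stops, decrease each radius by $L$. This gives (i) and (ii). The balls in (iii) contain $O(n^{1-\beta}\log n)$ vertices in total, and no edge joins two of them.
\end{proof}

\begin{lemma}[Which densities occur]\label{lem:ld}\
\begin{enumerate}[(i)]
\item Fix $\eta,\rho,\varepsilon>0$. W.h.p.\ every ball $V$ of radius at most $\rho$ satisfies $\int_V(p\,h(\hat f)+q\,h(\hat g))\leq 1/a+\varepsilon$.
\item Let $f,g\geq0$ be bounded functions on $\R^d$ with $H(f,g)<1/a$, and let $\mathcal Q$ be a fixed finite family of disjoint cubes. W.h.p.\ the origin of the torus can be chosen so that every $Q\in\mathcal Q$ contains exactly $\lfloor p\lambda\int_Qf\rfloor+1$ points of $A_0$ and $\lfloor q\lambda\int_Qg\rfloor+1$ points of $U$.
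\end{enumerate}
\end{lemma}
\begin{proof}
By Stirling's formula, a Poisson variable of mean $m$ equals $k$ with probability $\exp(-mh(k/m)+O(\log(k+2)))$.

For (i), it suffices to consider $O(n)$ blocks of $O(1)$ tiles each, and we may assume that each tile has $O(\log n)$ vertices. A block then has $(\log n)^{O(1)}$ possible vectors of counts. Each vector of cost greater than $1/a+\varepsilon$ has probability at most $n^{-1-a\varepsilon+o(1)}$, so a union bound applies.

For (ii), Jensen's inequality shows that a given origin works with probability at least $n^{-aH(f,g)-o(1)}$. There are $\Omega(n/\log n)$ origins for which these events are independent.
\end{proof}

\subsection{A continuum process}
A \emph{profile} is a pair of bounded measurable functions $f,g:\R^d\to[1,\infty)$ which equal $1$ outside a bounded set. Given a profile, $C\geq0$ and $\theta\geq p$, let
\[\Sigma_0=B_C,\qquad \Sigma_{j+1}=\Sigma_j\cup\{x:M(pf+qg\one_{\Sigma_j})(x)>\theta\},\qquad \Sigma=\bigcup_j\Sigma_j.\]

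\begin{definition}\label{def:thetaC}
The profile is \emph{$(\theta,C)$-explosive} if $\Sigma=\R^d$. We let $\theta_C$ be the supremum of those $\theta$ for which some $(\theta,C)$-explosive profile has cost less than $1/a$.
\end{definition}

Explosiveness is preserved when $\theta$ decreases or $C$ increases. Each $\Sigma_j$ is bounded and open, and by monotone convergence
\begin{equation}\label{eq:closed}
M(pf+qg\one_\Sigma)(x)>\theta\quad\Longrightarrow\quad x\in\Sigma.
\end{equation}
It follows that
\begin{equation}\label{eq:ballgrows}
B_t(y)\subseteq\Sigma\ \text{ and }\ p+q\ell(t)>\theta\quad\Longrightarrow\quad\Sigma=\R^d.
\end{equation}
Indeed, a largest open ball about $y$ in $\Sigma$ would have its boundary in the open set $\Sigma$, which is impossible.

For an explosive profile, call a measurable set $E$ an \emph{initial segment} if $\Sigma_{j-1}\subseteq E\subseteq\Sigma_j$ for some $j\geq0$, where $\Sigma_{-1}=\emptyset$. There are initial segments of every finite measure.

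In our normalisation, the symmetric threshold of~\cite{FRS} reads as follows.

\begin{definition}\label{def:local}
For radial $f,g$, put $I(t)=M(pf+qg\one_{B_t})(t\be)$. We let $\tloc$ be the supremum of those $\theta$ for which there are continuous radial $f,g\geq1$ with $H(f,g)<1/a$ and $I(t)>\theta$ for all $t\geq0$.
\end{definition}

For $p<\theta<\frac{1+p}{2}$, let $\psi(t)=(\theta-p-q\ell(t))_+$. This is the shortfall of infected neighbours on the boundary of an infected ball of radius $t$. Set
\[H_-(\theta)=\int h\bigl(1+\psi(\|x\|)\bigr)\,dx,\qquad H_+(\theta)=p\int h\Bigl(1+\tfrac1p\psi\bigl((\|x\|-1)_+\bigr)\Bigr)\,dx.\]

\begin{lemma}\label{lem:costbounds}
Let $p<\theta<\frac{1+p}{2}$.
\begin{enumerate}[(i)]
\item If $H_+(\theta)<1/a$, then $\tloc\geq\theta$.
\item If $(f,g)$ is $(\theta,C)$-explosive, then $H_-(\theta)\leq 2H(f,g)+2C^d$. If $C=0$, then $H_-(\theta)\leq H(f,g)$.
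\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $g=1$ and $f(x)=1+\psi((\|x\|-1)_+)/p$. The cost is $H_+(\theta)$, and $I(t)\geq p+\psi(t)+q\ell(t)\geq\theta$.

For (ii), put $\phi=M(pf+qg)-1+\one_{B_C}\geq0$, and let $j(x)$ be the least $j$ with $x\in\Sigma_j$. Let $E$ be an initial segment with $|E|=|B_t|$. Since $f,g\geq 1$, every $x\in E$ satisfies
\[\phi(x)\geq\theta-p-q\,|\{y\in E\cap B(x):j(y)<j(x)\}|.\]
Integrate over $E$, noting that each pair $x,y$ is counted in at most one order. The Riesz rearrangement inequality~\cite[Theorem 3.7]{LL} gives $\int_EM\one_E\leq\int_{B_t}M\one_{B_t}=2\int_{B_t}\ell(\|x\|)\,dx$. Hence
\[\int_E\phi\geq(\theta-p)|E|-\frac q2\int_EM\one_E\geq\int_{B_t}\bigl(\theta-p-q\ell(\|x\|)\bigr)\,dx.\]
Given $s\geq0$, apply this with $B_t=\{x:\psi(\|x\|)>s\}$ to get $\int(\phi-s)_+\geq\int(\psi(\|x\|)-s)_+\,dx$. As $h(1+u)=\int_0^\infty(u-s)_+\frac{ds}{1+s}$ for $u\geq0$, we obtain $H_-(\theta)\leq\int h(1+\phi)$.

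Jensen's inequality gives $\int h(M(pf+qg))\leq H(f,g)$, which settles the case $C=0$. In general we also use, on $B_C$, the bound $h(u+1)\leq h(u)+u\leq2h(u)+2$ for $u\geq1$.
\end{proof}

\begin{proposition}\label{prop:order}
For every $C\geq0$ we have $p<\tloc\leq\theta_0\leq\theta_C<\frac{1+p}{2}$ and $\theta_C\geq p+q\ell(C)$.
\end{proposition}
\begin{proof}
Since $H_+(\theta)\to0$ as $\theta\downarrow p$, we have $\tloc>p$.

Let $f,g$ and $\theta>p$ be as in Definition~\ref{def:local}. As the cost is finite, Jensen's inequality gives $M(pf+qg)(t\be)\to1$ as $t\to\infty$. So $I(t)\to\frac{1+p}{2}$, and $\theta\leq\frac{1+p}{2}$. Given $\theta'\in(p,\theta)$, choose $T$ with $p+q\ell(T)>\theta'$ and reset $f,g$ to $1$ outside $B_{T+1}$. The resulting profile has $I(t)>\theta'$ for all $t\geq0$, so it is $(\theta',0)$-explosive by the argument for~\eqref{eq:ballgrows}. Thus $\tloc\leq\theta_0\leq\theta_C$.

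As $\theta\uparrow\frac{1+p}{2}$, the quantity $H_-(\theta)$ increases to $\int h(1+q(\frac12-\ell(\|x\|)))\,dx$. By~\eqref{eq:lens} the integrand has order $\|x\|^{-2}$ at infinity, so the integral diverges for $d\geq2$. Lemma~\ref{lem:costbounds}(ii) now gives $\theta_C<\frac{1+p}{2}$. The last assertion follows from~\eqref{eq:ballgrows} with $f=g=1$.
\end{proof}

\section{Bootstrap percolation on the torus}\label{sec:torus}
\subsection{A large infected ball spreads}
Say that a region is \emph{infected} if all its vertices lie in $A_\infty$. For $d=2$ the next result is essentially~\cite[Theorem 1.1(i)]{FRS}. We use the same growth step, and Lemma~\ref{lem:cover} takes the place of planar duality.

\begin{proposition}\label{prop:spread}
For every $\theta^+<\frac{1+p}{2}$ there is a constant $R^*$ such that w.h.p., for all $\theta\leq\theta^+$ and all seeds, if some ball of radius $R^*$ is infected then $\cP\setminus A_\infty$ is negligible.
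\end{proposition}
\begin{proof}
Choose $R$ with $p+q\ell(R)>\theta^+$. Suppose that $B_{R+2}(x)$ is good and $B_R(x)$ is infected. By~\eqref{eq:good}, an uninfected vertex of $B_{R+\eta}(x)$ would have at least $(p+q\ell(R)-O(\eta))\lambda$ infected neighbours. Fix $\eta$ so small that this exceeds $\theta^+\lambda$. Then $B_R(x')$ is infected whenever $\|x'-x\|\leq\eta$.

Apply Lemma~\ref{lem:cover} with $C=0$ and $L=R+3$, and let $X$ be the complement of $\bigcup_iB_{\rho_i+R+2}(z_i)$. For $x\in X$ the ball $B_{R+2}(x)$ is good. Since $d\geq2$, the set $X$ is path-connected: a path can be diverted along the boundary of each deleted ball. An infected ball of radius $R^*=\rho+2R+2$ contains $B_R(x)$ for some $x\in X$. Moving $x$ along paths in $X$, we find that $X$ is infected. The remaining vertices form a negligible set.
\end{proof}

\subsection{An outbreak cannot stay thin}
We now show that an infection which reaches the centre of a large good ball must fill a large ball nearby. The statement is deterministic.

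\begin{lemma}[Thickening lemma]\label{lem:thick}
Let $p<\theta^-\leq\theta^+<\frac{1+p}{2}$ and $R\geq1$. There are $\eta_0>0$ and $L\geq 1$ such that the following holds for $\eta\leq\eta_0$, $\theta\in[\theta^-,\theta^+]$ and large $n$. Let $U=S\cup W$ be a partition, let $\prec$ be a linear order on $S$, and let $x_0\in S$. Suppose that $B_L(x_0)$ is good, and that
\begin{enumerate}[(a)]
\item each $x\in S\cap B_L(x_0)$ has at least $\theta\lambda$ neighbours in $A_0\cup\{y\in S:y\prec x\}$;
\item each $w\in W\cap B_L(x_0)$ has fewer than $\theta\lambda$ neighbours in $A_0\cup S$.
\end{enumerate}
Then $B_L(x_0)$ contains a ball of radius $R$ which is disjoint from $W$.
\end{lemma}

We count the edges inside $S$ in two orders. Counting in the order $\prec$ is the familiar perimeter argument of bootstrap percolation. The second order is by decreasing distance from $W$, and is modelled on the use of inner parallel sets in Heintze--Karcher type inequalities. We show that in the second order no vertex has many more earlier neighbours than in the first, while a positive proportion have substantially fewer.

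\begin{proof}
Suppose that there is no such ball. Let $D(y)$ be the distance from $y$ to $W$, and put $\Omega=B_{L-R-5}(x_0)$. Every $x\in\Omega$ then has $D(x)<R$, so a nearest point $w\in W$ satisfies $B_5(w)\subseteq B_L(x_0)$.

Write $\nu(X)=\#(U\cap X)/(q\lambda)$, $\tau=(\theta-p)/q$ and $\tau^\pm=(\theta^\pm-p)/q$. Thus $0<\tau^-\leq\tau\leq\tau^+<1/2$. In this proof, constants in $O(\cdot)$ depend only on $d$ and $p$, and all other constants are independent of $\eta$, $\theta$ and $L$.

Let $\sqsubset$ order $S$ by decreasing $D$, with ties broken arbitrarily. For $x\in S$ put
\[m_\prec(x)=\nu(\{y\in S\cap B(x):y\prec x\}),\qquad m_\sqsubset(x)=\nu(\{y\in S\cap B(x):y\sqsubset x\}),\]
and $\Delta=m_\prec-m_\sqsubset$. Let $x\in S\cap\Omega$ and let $w$ be a nearest point of $W$. By (a), (b) and~\eqref{eq:good},
\begin{align}
m_\prec(x)&\geq\tau-O(\eta),\label{eq:time}\\
\nu(S\cap B_{1+s}(w))&\leq\tau+O(s+\eta)\qquad(0\leq s\leq1).\label{eq:stable}
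\end{align}

\begin{claim}\label{cl:depth}
Every $x\in S\cap\Omega$ has $m_\sqsubset(x)\leq\tau+O(\eta)$. For each $\gamma\in(0,1)$ there is $c_1>0$ such that, if $\eta$ is small enough, $m_\sqsubset(x)\leq\tau-c_1$ whenever $D(x)\geq\gamma$.
\end{claim}
\begin{proof}
Put $v=w-x$ and $\delta=\|v\|=D(x)$. If $\delta\leq3\eta$, the first assertion follows from~\eqref{eq:stable}, so assume that $\delta>3\eta$. Let $Y$ be the set of points within distance $\eta$ of $\{y\in B(x):D(y)\geq\delta\}$, and let
\[F=\{y\in B_{1+5\eta}(w):D(y)>\eta\}.\]
The tile of any vertex counted by $m_\sqsubset(x)$ lies in $Y$. A tile meeting $F$ lies in $B_{1+6\eta}(w)$ and contains no point of $W$. Therefore
\begin{equation}\label{eq:YF}
m_\sqsubset(x)\leq(1+\eta)|Y|,\qquad |F|\leq\tau+O(\eta).
\end{equation}
Let $v'=(1-3\eta/\delta)v$. As $D$ is $1$-Lipschitz, $D\geq\delta-\eta$ on $Y$, and so $D\geq2\eta$ on $Y+v'$. Hence $Y+v'\subseteq F$, which proves the first assertion.

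Now let $\delta\geq\gamma$. We find a ball of constant size in $F\setminus(Y+v')$. Since $\tau^+<1/2$, there is a constant $b\in(0,1/2)$ such that
\[\Pi=\{u:\|u\|\leq1-b,\ u\cdot v\leq-b\delta\}\]
has measure greater than $\tau^+$. For small $\eta$, \eqref{eq:good} and~\eqref{eq:stable} show that $w+u\in W$ for some $u\in\Pi$. Put $N=\lceil1/(b\gamma)\rceil$ and $c=b/(4N)$. Then
\[\|v+u/N\|^2\leq\delta^2-2b\delta/N+1/N^2\leq\delta^2-b\delta/N,\]
so $\|v+u/N\|\leq\delta-2c$.

Consider the points $y_j=x+ju/N$. We have $D(y_0)=\delta$ and
\[D(y_{N-1})\leq\|w+u-y_{N-1}\|=\|v+u/N\|\leq\delta-2c.\]
So $D(y_{j-1})\geq\delta-c>D(y_j)$ for some $1\leq j<N$, and then
\[D(y_j+v)\geq D(y_{j-1})-\|v+u/N\|\geq c.\]
Also $\|y_j+v-w\|\leq1-b$. If $\eta<c/8$, the ball $B_{c/2}(y_j)$ is therefore disjoint from $Y$, while its translate by $v'$ lies in $F$. Thus $|Y|\leq|F|-(c/2)^d$, and~\eqref{eq:YF} completes the proof.
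\end{proof}

\begin{claim}\label{cl:gain}
There is $c_2>0$ such that, for small enough $\eta$, the set $S_+=\{y\in S:\Delta(y)\geq c_2\}$ satisfies $\nu(S_+\cap B_2(x))\geq c_2$ for every $x\in S$ with $B_2(x)\subseteq\Omega$.
\end{claim}
\begin{proof}
The ball $B(x)$ can be covered by $5^d$ balls of radius $1/2$. By~\eqref{eq:time}, there is thus a clique $X\subseteq S\cap B(x)$ with $\nu(X)\geq c_0:=\tau^-/(2\cdot5^d)$. By~\eqref{eq:stable} we can fix $\gamma\in(0,1/2)$ so that, for small $\eta$, every $y\in X$ with $D(y)\leq2\gamma$ has $\nu(S\cap B(y))\leq\tau+c_0/4$.

If $D\leq2\gamma$ throughout $X$, then each of the first $\lceil\#X/2\rceil$ vertices $y$ of $X$ in the order $\sqsubset$ has $m_\sqsubset(y)\leq\tau+c_0/4-c_0/2$. These vertices have $\nu$-measure at least $c_0/2$.

Otherwise $D(y)>2\gamma$ for some $y\in X$. All points of $U\cap B_\gamma(y)$ then belong to $S$, and have $m_\sqsubset\leq\tau-c_1$ by Claim~\ref{cl:depth}. They have $\nu$-measure at least $\gamma^d/2$. In both cases the claim follows from~\eqref{eq:time}.
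\end{proof}

Let $S_k=S\cap B_k(x_0)$ and $N_k=\nu(S_k)$, and take $3\leq k\leq L-R-5$. For small $\eta$, any good ball of radius $t\geq1$ has $\nu$-measure at most $2t^d$. The expression $\one_{y\prec x}-\one_{y\sqsubset x}$ is antisymmetric in $x$ and $y$, so edges inside $S_k$ contribute nothing to $\int_{S_k}\Delta\,d\nu$. Any edge from $S_k$ to $S\setminus S_k$ starts outside $S_{k-2}$. Hence
\[\int_{S_k}\Delta\,d\nu\leq2(N_k-N_{k-2}).\]
Summing Claim~\ref{cl:gain} over $x\in S_{k-2}$ gives $2^{d+1}\nu(S_+\cap S_k)\geq c_2N_{k-2}$. Moreover $\Delta\geq-O(\eta)$ on $S_k$, by~\eqref{eq:time} and Claim~\ref{cl:depth}. With $c_3=c_2^2/2^{d+1}$, we get
\[\int_{S_k}\Delta\,d\nu\geq c_3N_{k-2}-O(\eta)N_k.\]
For small $\eta$ these two bounds give $N_k\geq(1+c_3/4)N_{k-2}$. But $N_1\geq\tau^-/2$ by~\eqref{eq:time}, and $N_k\leq2k^d$. This is a contradiction when $L$ is large enough.
\end{proof}

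\subsection{The sharp threshold: proof of Theorem~\ref{thm:sharp}}
Parts (iii) and (iv) follow from Propositions~\ref{prop:order} and~\ref{prop:spread} respectively.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Choose $\theta'$ with $\max(\theta,p)<\theta'<\theta_C$, and a $(\theta',C)$-explosive profile $(f,g)$ of cost less than $1/a$. Take $R^*$ from Proposition~\ref{prop:spread} with $\theta^+=\theta'$. By compactness, $B_{R^*}\subseteq\Sigma_J$ for some $J$. Partition $\R^d$ into cubes of small diameter $\eta$, and apply Lemma~\ref{lem:ld}(ii) to those within distance $2$ of $\Sigma_J$. With the resulting origin, use the seed $Z=B_C$.

Let $X=B_C\setminus B_{(C-\eta)_+}$. We show by induction on $j\leq J$ that every cube meeting $\Sigma_j\setminus X$ is infected. For $j=0$ these cubes lie in $Z$. Suppose that a cube contains a point $x\in\Sigma_{j+1}\setminus\Sigma_j$ and a vertex $x'\notin A_\infty$. Every cube meeting $B_{1-2\eta}(x)$ lies in $B(x')$. So the number of infected neighbours of $x'$ is at least
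\[\lambda\int_{B_{1-2\eta}(x)}(pf+qg\one_{\Sigma_j\setminus X})\geq(\theta'-O(\eta))\lambda,\]
where the implied constant depends only on $f,g,C,d$. For small $\eta$ this exceeds $\theta\lambda$, a contradiction.

As $X\subseteq Z$, all of $\Sigma_J$ is infected, and Proposition~\ref{prop:spread} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
By monotonicity and Proposition~\ref{prop:order}, we may assume that $\theta<\frac{1+p}{2}$. Fix $\theta'\in(\theta_C,\theta)$, and $s\in(0,1)$ with $(1-s)\theta'>\theta_C$. If $(f,g)$ is $(\theta',C)$-explosive, then $((1-s)f+s,(1-s)g+s)$ is $((1-s)\theta',C)$-explosive. Its cost is thus at least $1/a$, and by convexity it is at most $(1-s)H(f,g)$. So there is $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
\text{every $(\theta',C)$-explosive profile has cost greater than }1/a+\varepsilon.
\end{equation}

Choose $R>1$ with $p+q\ell(R-1)>\theta$, and take $\eta_0,L$ from Lemma~\ref{lem:thick} with $\theta^\pm=\theta$. Fix $\eta\leq\eta_0$ sufficiently small in terms of the constants chosen so far. Apply Lemma~\ref{lem:cover} with $2L+4$ in place of $L$, and then Lemma~\ref{lem:ld}(i) to balls of radius at most $\rho+2L+4$. Assume both conclusions, and let $Z$ be any $C$-seed.

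\emph{Step 1: localising the outbreak.} Put $V_i=B_{\rho_i+2L+2}(z_i)$. Run the process allowing new infections only in $\bigcup_iV_i$. Let $S$ be the set of points of $U$ that it infects, including those in $Z$, ordered by time of infection with ties broken arbitrarily. By~\eqref{eq:good}, a vertex outside $\bigcup_iB_{\rho_i+L}(z_i)$ has fewer than $\theta\lambda$ neighbours in $A_0$.

If $S\subseteq\bigcup_iB_{\rho_i+L}(z_i)$, then no vertex outside $\bigcup_iV_i$ has a neighbour in $S$. The restriction therefore has no effect, and $A_\infty\setminus A_0=S$ is negligible, as required.

Otherwise let $x_0$ be the first vertex of $S$ outside these balls. It has an earlier neighbour in $S$, so $\rho_i+L\leq\|x_0-z_i\|<\rho_i+L+1$ for some $i$. Thus $B_L(x_0)$ lies in $V_i$, is good, and misses $Z$. Lemma~\ref{lem:thick} gives a good ball $B_R(y)\subseteq V_i$ with $U\cap B_R(y)\subseteq S$. We show that this contradicts~\eqref{eq:gap}.

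\emph{Step 2: extracting a profile.} Identify $V=B_{\rho_i+2L+4}(z_i)$ with a ball in $\R^d$. The seed either lies in $V_i$ or misses $V$, and in the former case we put the origin at its centre. Define a profile by $f=\max(1,\hat f)$ and $g=\max(1,\hat g)$ on $V$, and $f=g=1$ elsewhere. Its cost is at most $1/a+\varepsilon$. Let $\Sigma$ be the outcome of the continuum process with parameters $(\theta',C)$.

We claim that the tile of every $x\in(S\cap V_i)\setminus Z$ lies in $\Sigma$, and argue by induction along the order of $S$. Let $x'$ be a point of this tile. The vertex $x$ has at least $\theta\lambda$ neighbours infected before it, and their tiles lie in $V\cap B_{1+2\eta}(x')$. If such a neighbour is in $U$, then its tile lies in $\Sigma\cup B_{C+\eta}$. Hence
\[\theta\leq M(pf+qg\one_\Sigma)(x')+\int_X(pf+qg),\]
where $X=(B_{1+2\eta}(x')\setminus B(x'))\cup(B_{C+\eta}\setminus B_C)$. By~\eqref{eq:ui}, the last integral is less than $\theta-\theta'$ once $\eta$ is small in terms of $a,\varepsilon,C,d$ and $\theta-\theta'$. Note that this requirement does not involve the size of $V$. So $x'\in\Sigma$ by~\eqref{eq:closed}, proving the claim.

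Every tile that is not bad contains a point of $U$, so $B_{R-1}(y)\subseteq\Sigma$. By~\eqref{eq:ballgrows} the profile is $(\theta',C)$-explosive, contradicting~\eqref{eq:gap}.
\end{proof}

\subsection{The dichotomy: proof of Theorem~\ref{thm:dichotomy}}
\begin{proof}
Fix $\theta^\pm$ with $p<\theta^-<\theta_0\leq\theta_C<\theta^+<\frac{1+p}{2}$. The set $A_\infty$ is monotone in $\theta$ and in the seed, and subsets of negligible sets are negligible. So Theorem~\ref{thm:sharp}(i), applied at $\theta^-$ with no seed, deals with all $\theta\leq\theta^-$ at once. Likewise Theorem~\ref{thm:sharp}(ii) at $\theta^+$ deals with all $\theta\geq\theta^+$.

For the remaining values, take $R^*$ from Proposition~\ref{prop:spread}. Then take $\eta=\eta_0$ and $L$ from Lemma~\ref{lem:thick} with $R=R^*$, and apply Lemma~\ref{lem:cover} with $L+1$ in place of $L$. The events involved depend on neither $\theta$ nor the seed.

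Let $\theta\in[\theta^-,\theta^+]$, let $Z$ be a $C$-seed, and order $S=A_\infty\setminus A_0$ by time of infection. If $S\subseteq\bigcup_iB_{\rho_i+L}(z_i)$, then $S$ is negligible. Otherwise $B_L(x_0)$ is good and misses $Z$ for some $x_0\in S$. By Lemma~\ref{lem:thick} some ball of radius $R^*$ is infected, and so $\cP\setminus A_\infty$ is negligible.
\end{proof}

\section{Symmetric outbreaks}\label{sec:symmetric}
\subsection{A pointwise rearrangement inequality}
The Riesz inequality controls averages of $Mu$, whereas an infection needs a lower bound at each point. We therefore prove a pointwise comparison, in the spirit of Talenti's theorem for the Laplacian~\cite{Tal}.

\begin{proposition}\label{prop:rearr}
There are constants $t_d\in(0,1/2]$, with $t_2=1/4$, such that the following holds. Let $u\geq0$ be a bounded measurable function of bounded support, let $0<t\leq t_d$, and let $E$ be compact with $|E|\geq t^d$. Then $\min_EMu\leq Mu^*(t\be)$.
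\end{proposition}

We use some classical facts about convex bodies; see~\cite{Gro,Sch}. Let $\omega$ be a uniformly random unit vector. Let $\zeta(\omega)=\max_{x\in E}x\cdot\omega$ be the support function of $E$, and $\nabla\zeta$ its spherical gradient. Put $\bar\zeta=\E\zeta$ and $v=\E\|\nabla\zeta\|^2$. Note that $2\bar\zeta\leq\operatorname{diam}E$.
\begin{itemize}
\item For almost every $\omega$, the maximum is attained at the single point $\zeta\omega+\nabla\zeta\in E$.
\item The Steiner point $d\,\E[\zeta\omega]$ lies in $\operatorname{conv}E$. If it is the origin, then $\zeta$ has no spherical harmonics of degree one, and so $\operatorname{Var}\zeta\leq v/(2d)$.
\item The normalised second intrinsic volume $\varrho^2:=\E\zeta^2-v/(d-1)$ satisfies $\varrho^d\geq|\operatorname{conv}E|$. For $d=2$ this is an equality, and in general it follows from the Alexandrov--Fenchel inequality.
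\end{itemize}
With the Steiner point at the origin, these give the standard stability estimate
\begin{equation}\label{eq:stab}
\varrho\geq t,\qquad \bar\zeta^2-\varrho^2\geq\Bigl(\frac1{d-1}-\frac1{2d}\Bigr)v.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:rearr}]
Let $k_t(y)=\Prb(y\in B(t\omega))$. This function is radial, and it is non-increasing in $\|y\|$ because each ball $B(t\omega)$ contains the origin. We shall find a random point $T\in E$ such that $k(y)=\Prb(y\in B(T))$ satisfies
\begin{equation}\label{eq:major}
\int\min(k,\alpha)\geq\int\min(k_t,\alpha)\qquad(0\leq\alpha\leq1).
\end{equation}
This suffices. Indeed $\int k=\int k_t=1$, so~\eqref{eq:major} says that $\int(k-\alpha)_+\leq\int(k_t-\alpha)_+$. If $|X|=|B_b|$ and $\alpha=k_t(b\be)$, then
\[\int_Xk\leq\alpha|X|+\int(k-\alpha)_+\leq\int_{B_b}k_t.\]
Applying this to the level sets of $u$ gives $\E\,Mu(T)=\int uk\leq\int u^*k_t=Mu^*(t\be)$.

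In proving~\eqref{eq:major} we may assume that $\alpha'=\min(\alpha,1-\alpha)>0$. Put $\delta_2=1$. For $d\geq3$, let $\delta_d\leq1/2$ be a small constant to be chosen in Case 2.

\medskip\noindent\textbf{Case 1: $\operatorname{diam}E\geq\delta_d$.} Let $T$ be uniform on two points $x,x'\in E$ at distance at least $\delta_d$. Then $\int\min(k,\alpha)=\alpha+\alpha'|B(x)\setminus B(x')|$. On the other hand $\one_{B_{1-t}}\leq k_t\leq\one_{B_{1+t}}$, so
\[\int\min(k_t,\alpha)\leq\min\bigl(\alpha(1+t)^d,\ 1-(1-\alpha)(1-t)^d\bigr)\leq\alpha+\alpha'\bigl((1+t)^d-1\bigr).\]
It is enough to choose $t_d$ with $(1+t_d)^d-1\leq|B(0)\setminus B(\delta_d\be)|$. For $d=2$ the right-hand side is $\frac13+\frac{\sqrt3}{2\pi}>\frac9{16}$, so $t_2=1/4$ works.

\medskip\noindent\textbf{Case 2: $\operatorname{diam}E<\delta_d$.} Translating $E$ does not affect~\eqref{eq:major}, so put the Steiner point at the origin. Take $T=\zeta\omega+\nabla\zeta$. Let $\Gamma_\omega$ be the circular cone with apex $0$ and axis $\omega$ which contains a proportion $\alpha$ of the unit sphere. For $y\neq0$,
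\[\Prb\bigl(y\in B(T)\cap\Gamma_\omega\bigr)\leq\min(k(y),\alpha).\]
With $t\omega$ and $k_t$ in place of $T$ and $k$ there is equality, since the two conditions on $\omega$ then define concentric caps. Writing $F(x)=|B(x)\cap\Gamma_{\be}|$, it therefore suffices to show that
\begin{equation}\label{eq:cone}
\E\,|B(T)\cap\Gamma_\omega|\geq F(t\be).
\end{equation}

Suppose first that $d\geq3$. For $\|x\|\leq1/2$, the radial function of $B(x)$ is $r_x(\omega)=x\cdot\omega+(1-\|x\|^2+(x\cdot\omega)^2)^{1/2}$, and
\[F(x)=\E[r_x(\omega)^d\one_{\omega\in\Gamma_{\be}}]=1-\E[r_x(\omega)^d\one_{\omega\notin\Gamma_{\be}}].\]
So the second derivatives of $F$ are $O(\alpha')$ there. The mean of $\omega\cdot\be$ over a cap about $\be$ smaller than a hemisphere is at least its mean over the hemisphere. Passing to the complementary cap if $\alpha>1/2$, we get $\partial_{\be}F(0)=d\,\E[(\omega\cdot\be)\one_{\omega\in\Gamma_{\be}}]\geq2c_4\alpha'$ for some $c_4=c_4(d)>0$. Thus $\partial_{\be}F\geq c_4\alpha'$ on $B_{\delta_d}$ if $\delta_d$ is small.

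Rotate $\omega$ to $\be$ and expand $F$ about $\bar\zeta\be$, noting that $\|T\|\leq\delta_d$. The gradient there is parallel to $\be$, so the linear term has mean zero. Also $\E\|T-\bar\zeta\omega\|^2=\operatorname{Var}\zeta+v\leq2v$. Hence
\[\E\,|B(T)\cap\Gamma_\omega|\geq F(\bar\zeta\be)-O(\alpha'v)\geq F(t\be)+c_4\alpha'(\bar\zeta-t)-O(\alpha'v).\]
By~\eqref{eq:stab} we have $\bar\zeta-t\geq v/(2d\delta_d)$. So~\eqref{eq:cone} holds if $\delta_d$ is small enough.

For $d=2$ we make this computation explicit. Let $\be=(1,0)$, $\beta=\pi\alpha$, $s=\sin\beta$ and $c=\cos\beta$. In the direction with angle $\varphi$ we have $r_x=\xi'+\sqrt{1-\xi^2}$, where $\xi(\varphi)=x_1\sin\varphi-x_2\cos\varphi$. Integrating $r_x^2/2$ over $[-\beta,\beta]$ gives, for $\|x\|<1$,
\begin{equation}\label{eq:F}
\pi F(x)=\beta+sc\,(x_1^2-x_2^2)+2s\,J(x_1,x_2),
\end{equation}
where
\[J(x_1,x_2)=\frac1{2s}\int_{-sx_1}^{sx_1}\sqrt{1-(z+cx_2)^2}\,dz.\]
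The left-hand side of~\eqref{eq:cone} is $\E F(\zeta,\zeta')$, and $\E(\zeta^2-\zeta'^2)=\varrho^2$.

Any $x\in E$ equals $-2\,\E[(\zeta-x\cdot\omega)\omega]$, and $0\leq\zeta-x\cdot\omega\leq1$. So $\|x\|\leq2\,\E(\omega\cdot\be)_+=2/\pi$. Thus $\zeta\geq0$ and $s\zeta+|c\zeta'|\leq\|T\|\leq2/\pi$. On $[-2/\pi,2/\pi]$ the second derivative of $\sqrt{1-z^2}$ is at least $-2.19$. Expand the integrand of $J$ in $cx_2$. The linear term is odd in $z$, so
\[J(\zeta,\zeta')\geq J_0(\zeta)-0.7c^2\zeta'^2,\qquad\text{where }J_0(z)=J(z,0).\]
We have $J_0'(z)=\sqrt{1-s^2z^2}$. Hence $J_0''\geq-s^2$ on $[0,2/\pi]$, and $J_0'\geq1-s^2/4$ on $[0,1/2]$. Moreover $\operatorname{Var}\zeta\leq v/4$, and~\eqref{eq:stab} gives $\bar\zeta-\varrho\geq3v/4$ since $\varrho\leq\bar\zeta\leq1/2$. Therefore
\[\E J(\zeta,\zeta')\geq J_0(\varrho)+v\Bigl(\frac34\Bigl(1-\frac{s^2}4\Bigr)-\frac{s^2}8-0.7c^2\Bigr)\geq J_0(\varrho).\]
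By~\eqref{eq:F}, $\E F(\zeta,\zeta')\geq F(\varrho\be)$. Finally $F(\varrho\be)\geq F(t\be)$, because $\pi F(z\be)$ has derivative $2s(cz+\sqrt{1-s^2z^2})\geq0$ on $[0,1)$. This proves~\eqref{eq:cone}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:symmetric}}
\begin{proof}
(i) We know from Proposition~\ref{prop:order} that $\tloc\leq\theta_0$. Let $p<\theta<\min(\theta_0,p+qt_d^d)$, and take a $(\theta,0)$-explosive profile $(f,g)$ of cost less than $1/a$. The radial profile $\tilde f=1+(f-1)^*$, $\tilde g=1+(g-1)^*$ has the same cost. We show that it satisfies $I(t)\geq\theta$ for all $t$.

For $t>t_d$ we have $I(t)\geq p+q\ell(t_d)>\theta$. For $0<t\leq t_d$, let $E$ be an initial segment for $(f,g)$ of measure $t^d$. On $E$, and hence on its closure,
\[pMf\geq\theta-q\int_Eg\geq\theta-q\int_{B_t}\tilde g.\]
Proposition~\ref{prop:rearr}, applied to $u=f-1$, gives the same lower bound for $pM\tilde f(t\be)$. As $B_t\subseteq B(t\be)$, this says that $I(t)\geq\theta$. The case $t=0$ follows by continuity.

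Convolving $\tilde f,\tilde g$ with a narrow radial mollifier makes them continuous and does not increase the cost. It changes them, in $L^1$, by as little as we wish, and so changes $I$ by a uniformly small amount. Hence $\tloc\geq\theta$, which proves the first assertion.

A $(\theta,0)$-explosive profile has $\Sigma_1\neq\emptyset$, so $pMf(x)>\theta$ for some $x$. By Jensen's inequality its cost is at least $p\,h(\theta/p)$. Thus $ap\,h(1+qt_d^d/p)\geq1$ implies $\theta_0\leq p+qt_d^d$, and so $\theta_0=\tloc$.

(ii) Let $\theta=\frac{1+p}{2}-q\varepsilon$, so that $\psi=q(\frac12-\ell-\varepsilon)_+$. As $q,\varepsilon\to0$, the expansion $h(1+u)=u^2/2+O(u^3)$ and~\eqref{eq:lens} give
\[H_\pm(\theta)=(1+o(1))\,\frac{q^2}2\int_1^{1/\varepsilon}\frac{2t\,dt}{(3\pi t)^2}=(1+o(1))\,\frac{q^2}{9\pi^2}\log\frac1\varepsilon.\]
Take $\varepsilon=\exp(-b/(aq^2))$ with $b>0$ fixed and $q$ small. By Lemma~\ref{lem:costbounds}, $\tloc\geq\theta$ if $b<9\pi^2$, and $\theta_0\leq\theta$ if $b>9\pi^2$. Since $\tloc\leq\theta_0$ and $\log q=o(q^{-2})$, the result follows.
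\end{proof}

\section{Islands}\label{sec:islands}
\begin{definition}\label{def:stop}
A \emph{$\theta$-island} consists of a non-empty compact set $E\subseteq\R^d$ and measurable functions $f,g:\R^d\to[0,1]$ such that $M(pf+qg\one_{E^c})\leq\theta$ on $E$. We let $\tstop$ be the infimum of those $\theta$ for which some $\theta$-island has $H(f,g)<1/a$.
\end{definition}

Restricting to balls $E$ and continuous radial $f,g$ gives the threshold $\tisl$ of~\cite{FRS}.\footnote{The definition in the arXiv version of~\cite{FRS} has `supremum', but the arguments there use it as an infimum.} Take $E$ to be a very small ball, and let $f=g$ equal $\theta$ within distance $1$ of $E$ and then rise quickly to $1$. The cost is arbitrarily close to $h(\theta)$, so
\begin{equation}\label{eq:islandorder}
\tstop\leq\tisl\leq\tdeg.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
(i) Fix $\theta'$ and $s\in(0,1)$ with $\theta<\theta'<\theta'+s<\tstop$. Replacing $(f,g)$ by $((1-s)f+s,(1-s)g+s)$ turns a $\theta'$-island into a $(\theta'+s)$-island of cost at most $(1-s)H(f,g)$. So for some $\varepsilon>0$, every $\theta'$-island has cost greater than $1/a+\varepsilon$.

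By Theorem~\ref{thm:sharp}(i), w.h.p.\ $W=\cP\setminus A_\infty$ is $K$-negligible for some constant $K$. Suppose that $G[W]$ has a component $W'$. Take an $\eta$-tiling with $2d\eta<\theta'-\theta$, and let $E$ be the union of the closures of the tiles meeting $W'$. Put $f=\min(1,\hat f)$ and $g=\min(1,\hat g)$ on a ball of radius $K+3$ about a point of $W'$, and $f=g=1$ elsewhere. By Lemma~\ref{lem:ld}(i), we may assume that $H(f,g)\leq1/a+\varepsilon$.

Given $x\in E$, choose $w\in W'$ within distance $\eta$ of $x$. The tiles meeting $B_{1-2\eta}(x)$ lie in $B(w)$. Those not contained in $E$ have no point of $W$, since such a point would belong to $W'$. As $w$ is never infected,
\[\int_{B_{1-2\eta}(x)}(pf+qg\one_{E^c})<\theta.\]
The rest of $B(x)$ contributes at most $2d\eta$. We have found a $\theta'$-island of cost at most $1/a+\varepsilon$, a contradiction.

(ii) If $\theta>\theta_0$, apply Theorem~\ref{thm:sharp}(ii). If $\theta>\tstop$, take a $\theta'$-island with $\theta'<\theta$ and cost less than $1/a$. Partition $\R^d$ into cubes of small diameter $\eta$, and apply Lemma~\ref{lem:ld}(ii) to those within distance $2$ of $E$. The set $W'$ of points of $U$ in cubes meeting $E$ is non-empty. Each $w\in W'$ is within distance $\eta$ of some $x\in E$. Its number of neighbours outside $W'$ is at most
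\[\lambda\int_{B_{1+2\eta}(x)}(pf+qg\one_{E^c})+o(\lambda)\leq(\theta'+O(\eta))\lambda<\theta\lambda.\]
So no vertex of $W'$ can be the first in $W'$ to become infected.

(iii) Let $\theta=\tdeg$ and $z=\sqrt\theta$. By~\eqref{eq:islandorder}, it suffices to show that every $\theta$-island has cost at least $h(\theta)=1/a$. As in~\cite[Appendix B]{FRS}, we use only two points $x,x'\in E$ at maximal distance. Put $k=\one_{B(x)}+\one_{B(x')}$ and $\Lambda=|B(x)\setminus B(x')|$. Apply~\eqref{eq:legendre} with $s=k\log z$, to $f$ everywhere and to $g$ outside $E$. Since $\int k(pf+qg\one_{E^c})\leq2\theta$ and $\log z<0$, we get
\begin{align*}
H(f,g)&\geq\int(1-q\one_E)(1-z^k)+2\theta\log z\\
&=h(\theta)+(1-z)^2\Lambda-q\int_E(1-z^k).
\end{align*}
If $x=x'$, then $E$ is a point and we are done. Otherwise $E$ lies in the slab between the hyperplanes through $x$ and $x'$ orthogonal to $x-x'$. The set $B(x)\cup B(x')$ has measure $1+\Lambda$ and contains two half-balls outside this slab. So it meets $E$ in measure at most $\Lambda$, and
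\[H(f,g)\geq h(\theta)+(1-z)\bigl(1-z-q(1+z)\bigr)\Lambda.\]
The last term is non-negative because $z\leq p/(2-p)$.
\end{proof}

In the range of (iii), equality holds throughout~\eqref{eq:islandorder}. As $\tloc\leq\theta_0$, part (i) then gives full percolation for $\theta<\min(\tloc,\tisl)$, which is the assertion of~\cite[Conjecture 1.6]{FRS}.

\section{Concluding remarks}\label{sec:conclusion}
\begin{itemize}
\item What remains of the two symmetry conjectures is a question about deterministic optimisation problems: they would follow from $\theta_0=\tloc$ and $\tstop=\tisl$. Proposition~\ref{prop:rearr} cannot simply be extended to all radii. For $1<t<2^{1/d}$, it fails when $u$ is the indicator function of two tiny balls far apart.
\item Theorem~\ref{thm:dichotomy} shows that w.h.p.\ there is a random integer $k$ such that requiring $k$ infected neighbours gives almost percolation, while requiring $k+1$ gives almost none. By Theorem~\ref{thm:sharp}, $k/\lambda\to\theta_0$ in probability. It would be interesting to know the fluctuations of $k$.
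\item At $\theta=\frac{1+p}{2}$, no $C$-seed with $C$ fixed causes a global outbreak. How fast must $C$ grow with $n$ for one to do so?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AL} M.~Aizenman and J.~L.~Lebowitz, Metastability effects in bootstrap percolation, \emph{J. Phys. A} 21 (1988), 3801--3813.
\bibitem{BBSW} P.~Balister, B.~Bollob\'as, A.~Sarkar and M.~Walters, A critical constant for the $k$-nearest-neighbour model, \emph{Adv. Appl. Probab.} 41 (2009), 1--12.
\bibitem{Boh} T.~Bohman, Discrete threshold growth dynamics are omnivorous for box neighborhoods, \emph{Trans. Amer. Math. Soc.} 351 (1999), 947--983.
\bibitem{BG} T.~Bohman and J.~Gravner, Random threshold growth dynamics, \emph{Random Structures Algorithms} 15 (1999), 93--111.
\bibitem{BS} M.~Bradonji\'c and I.~Saniee, Bootstrap percolation on random geometric graphs, \emph{Probab. Engrg. Inform. Sci.} 28 (2014), 169--181.
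\bibitem{CLR} J.~Chalupa, P.~L.~Leath and G.~R.~Reich, Bootstrap percolation on a Bethe lattice, \emph{J. Phys. C} 12 (1979), L31--L35.
\bibitem{FRS} V.~Falgas-Ravry and A.~Sarkar, Bootstrap percolation in random geometric graphs, \emph{Adv. Appl. Probab.} 55 (2023); arXiv:2110.12166.
\bibitem{GG} J.~Gravner and D.~Griffeath, Threshold growth dynamics, \emph{Trans. Amer. Math. Soc.} 340 (1993), 837--870.
\bibitem{Gro} H.~Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.
\bibitem{Hol} A.~E.~Holroyd, Sharp metastability threshold for two-dimensional bootstrap percolation, \emph{Probab. Theory Related Fields} 125 (2003), 195--224.
\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, second edition, American Mathematical Society, 2001.
\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.
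\bibitem{Tal} G.~Talenti, Elliptic equations and rearrangements, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976), 697--718.
\end{thebibliography}

\end{document}
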